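\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\begin{center}
{\Large\bf On Vishnyakova's criterion for the constancy of
holomorphic functions on a homogeneous supermanifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textsc{Abstract.} A complex supermanifold may carry
non-constant holomorphic functions even if its reduction is compact
and connected. In the homogeneous case, E.G.~Vishnyakova \cite{V}
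found a condition on the stabilizer which excludes such functions,
and proved that it is also necessary for split supermanifolds. We give
a short proof of this theorem using only Taylor series, the maximum
principle and linear algebra. It rests on one observation: the
derivative of a global function along a vector field that vanishes at
some point has zero reduction.

As an application, we show that the global functions on a compact
connected homogeneous supermanifold always form a Grassmann algebra,
and that the condition is necessary in the non-split case too.

\bigskip

\begin{center}
{\bf 1. Preliminaries}
\end{center}

\begin{center}
{\it 1.1 Supermanifolds and transitive actions}
\end{center}

All supermanifolds and Lie supergroups are complex-analytic, see
\cite{Leites,Manin}; our notation is that of \cite{V}. For a
supermanifold $(M,\cO_M)$, let $\mathcal J_M$ be the ideal sheaf
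generated by the odd functions. Then
$\mathcal F_M=\cO_M/\mathcal J_M$ is the sheaf of holomorphic
functions on the {\it reduction} $M$. We write $f_{\red}$ for the image
of $f$ in $\mathcal F_M$, and $f(y)$ for $f_{\red}(y)$. The {\it value}
of a vector field $X$ at $y\in M$ is the tangent vector
$$
X_y\in T_y(M,\cO_M),\qquad X_y(f)=(Xf)(y).
$$
The supermanifold is {\it split} if $\cO_M\simeq\bigwedge\mathcal E$,
where $\mathcal E$ is the sheaf of sections of a holomorphic vector
bundle $\mathbb E$ over $M$. Local frames of $\mathbb E$ then serve as
odd coordinates, so that $T_y(M,\cO_M)_{\bar 1}=\mathbb E_y^*$.

Let $\nu$ be an action of a Lie supergroup $(G,\cO_G)$ on $(M,\cO_M)$,
and let $\fg=\Lie(G,\cO_G)=T_e(G,\cO_G)$. Each $X\in\fg$ defines the
{\it fundamental vector field} $(X\otimes\mathrm{id})\circ\nu^*$ on
$(M,\cO_M)$, which we denote by the same letter. Its value at $y$ is
$(d\nu_y)_e(X)$, where $\nu_y:(G,\cO_G)\to(M,\cO_M)$ is the orbit
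morphism of $y$. We say that $(M,\cO_M)$ is
$(G,\cO_G)$-{\it homogeneous} if $G$ is transitive on $M$ and all the
maps
\begin{equation}\label{ev}
\fg\to T_y(M,\cO_M),\qquad X\mapsto X_y,
\end{equation}
are surjective. This is assumed throughout. The kernel $\fg_y$ of
(\ref{ev}) is, by definition, the Lie superalgebra of the
{\it stabilizer} of $y$.

\begin{center}
{\it 1.2 Odd fundamental vector fields with a zero}
\end{center}

Fix $x\in M$, with stabilizer $(H,\cO_H)$, and put $\fh=\fg_x$. Let
$\gamma:\fg_{\bar 1}\to\fg_{\bar 1}/\fh_{\bar 1}$ be the quotient map.
Thus $\im\gamma^*$ is the annihilator of $\fh_{\bar 1}$ in
$\fg_{\bar 1}^*$.

For $g\in G$, conjugation by $g$ followed by $\nu_{gx}$ equals $\nu_x$
followed by the action of $g$. Taking differentials at $e$ gives the
usual formula $\fg_{gx}=\Ad(g)\fh$. Hence the span of those elements
of $\fg_{\bar 1}$ that vanish somewhere on $M$ is the $G$-module
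$$
Y:=\sum_{y\in M}(\fg_y)_{\bar 1}=\sum_{g\in G}\Ad(g)\fh_{\bar 1}.
$$
A $G$-submodule of $\fg_{\bar 1}^*$ annihilates $\fh_{\bar 1}$ if and
only if it annihilates $Y$. So, writing $Y^\perp$ for the annihilator
of $Y$, we see that
\begin{equation}\label{perp}
Y^\perp\text{ is the largest $G$-submodule of $\fg_{\bar 1}^*$
contained in }\im\gamma^*.
\end{equation}

\medskip

\begin{center}
{\bf 2. Holomorphic functions in the case of a compact reduction}
\end{center}

\begin{center}
{\it 2.1 Derivatives along fundamental vector fields}
\end{center}

Our first lemma is a standard consequence of Taylor's formula. The
idea of describing a function by the reductions of its iterated
derivatives goes back to Koszul \cite{Koszul}; for homogeneous
supermanifolds see \cite[2.2]{V_groups}.

\begin{lemma}\label{taylor}
If $f$ is a non-zero germ of $\cO_M$ at $y$, then
$(X_1\cdots X_pf)(y)\ne0$ for some $p\ge0$ and
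$X_1,\dots,X_p\in\fg$.
\end{lemma}

\begin{proof}
Expand $f$ in a power series in coordinates $(z_i)$, even and odd,
centered at $y$, giving each $z_i$ degree $1$. Let $f_p$ be the lowest
non-zero homogeneous term, and $p$ its degree. We use induction on $p$.
If $p=0$, then $f(y)\ne0$. If $p>0$, then
$\partial f_p/\partial z_i\ne0$ for some $i$. Since (\ref{ev}) is
surjective, some $X\in\fg$ has the form
$\partial/\partial z_i+\sum_ja_j\,\partial/\partial z_j$ with all
$a_j(y)=0$. The lowest term of $Xf$ is then $\partial f_p/\partial z_i$.
It has degree $p-1$, so the induction hypothesis applies to $Xf$.
\end{proof}

\begin{lemma}\label{zero}
Let $M$ be compact and connected. Then $(Xf)_{\red}=0$ for all
$f\in H^0(\cO_M)$ and $X\in\fg_{\bar 0}\oplus Y$.
\end{lemma}

\begin{proof}
By the maximum principle, $f_{\red}$ and $(Xf)_{\red}$ are constants.
If $X\in(\fg_y)_{\bar 1}$, the second constant equals $X_y(f)=0$. If
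$X$ is even, it preserves $\mathcal J_M$, so $Xf=X(f-f_{\red})$ is a
section of $\mathcal J_M$. Elements of these two kinds span
$\fg_{\bar 0}\oplus Y$.
\end{proof}

\begin{center}
{\it 2.2 The main result}
\end{center}

The following is \cite[Theorem 3]{V}, where non-zero modules are called
non-trivial.

\begin{theorem}[Vishnyakova]\label{main}
Suppose that $(M,\cO_M)$ is $(G,\cO_G)$-homogeneous, with $M$ compact
and connected. Let $\fh\subset\fg$ be the Lie superalgebra of the
stabilizer of a point, and
$\gamma:\fg_{\bar 1}\to\fg_{\bar 1}/\fh_{\bar 1}$ the quotient map. If
$\im\gamma^*$ contains no non-zero $G$-submodule of $\fg_{\bar 1}^*$,
then $H^0(\cO_M)=\CC$. For split $(M,\cO_M)$ the converse holds as
well.
\end{theorem}

\begin{proof}
By (\ref{perp}), the condition on $\im\gamma^*$ says that
$Y=\fg_{\bar 1}$.

Suppose that $Y=\fg_{\bar 1}$, and let $f\in H^0(\cO_M)$. Subtracting a
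constant, we may assume that $f_{\red}=0$. For $p\ge1$ and
$X_1,\dots,X_p\in\fg$, Lemma \ref{zero} applied to the global function
$X_2\cdots X_pf$ gives $(X_1\cdots X_pf)_{\red}=0$. By Lemma
\ref{taylor}, every germ of $f$ is zero. Thus $H^0(\cO_M)=\CC$.

Now suppose that $\cO_M=\bigwedge\mathcal E$ and $Y\ne\fg_{\bar 1}$.
For $X\in\fg_{\bar 1}$, the map $\mathcal E\to\mathcal F_M$,
$s\mapsto(Xs)_{\red}$, is $\mathcal F_M$-linear by the Leibniz rule.
Hence
$$
M\times\fg_{\bar 1}\to\mathbb E^*,\qquad (y,X)\mapsto X_y,
$$
is a holomorphic map of vector bundles. It is surjective, and its
kernel over $y$ is $(\fg_y)_{\bar 1}$. A non-zero $\lambda\in Y^\perp$
vanishes on all these kernels. It therefore descends to a non-zero
holomorphic linear form on the quotient bundle $\mathbb E^*$, that is,
to a non-zero global section of $\mathcal E\subset\cO_M$. This is an
odd function, so $H^0(\cO_M)\ne\CC$.
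\end{proof}

The proof in \cite{V} passes to the retract of $(M,\cO_M)$. It presents
the retract as a coset space of a split Lie supergroup (Theorem 2
there), determines the associated homogeneous bundle and tests it for
sections (Lemmas 1--3), treats the exterior powers by computing
invariant vector fields in Koszul's coordinates (Lemmas 4 and 5), and
returns to $\cO_M$ through a filtration (Lemma 6). Our Lemma
\ref{zero} applies to $\cO_M$ itself, which makes these steps
unnecessary. Two ideas are shared with \cite{V}: global functions are
differentiated along fundamental vector fields in Lemma 5 there, and
our proof of the converse is a direct form of one half of Lemma 3
there. An extension of the criterion to flag domains was given by Graw
\cite{Graw}.

\begin{example}
Consider a supermanifold of $\pi$-symmetric flags in $\CC^{n|n}$ with
the action of $\mathrm Q_n(\CC)$, see \cite{Manin}. Here
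$G=\mathrm{GL}_n(\CC)$ acts on
$\fg_{\bar 1}\simeq\operatorname{Mat}_n(\CC)$ by conjugation. For the
standard flag, $\fh_{\bar 1}$ contains all upper triangular matrices.
Every matrix is conjugate to one of these, so $Y=\fg_{\bar 1}$ and
$H^0(\cO_M)=\CC$. This is \cite[Theorem 8]{V}. For treatments based on
the Borel--Weil--Bott theorem, see \cite[Section 4]{V_Pi} and compare
\cite[Example 2.12]{MO}.
\end{example}

\medskip

\begin{center}
{\bf 3. The algebra of holomorphic functions}
\end{center}

\begin{center}
{\it 3.1 Coset supermanifolds}
\end{center}

The same two lemmas allow us to compute $H^0(\cO_M)$ for arbitrary $Y$.
For this we need two general facts, which played no part in the proof
of Theorem \ref{main}. For the complex-analytic case see
\cite{V_coset,V_groups}.

\begin{enumerate}
\item[(A)] Let $\fk\subset\fg$ be a $G$-invariant subsuperalgebra
containing $\fg_{\bar 0}+\fh$. Then $\fk$ is the Lie superalgebra of a
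Lie subsupergroup $(K,\cO_K)$ that has reduction $K=G$ and contains
$(H,\cO_H)$. This is a case of the correspondence between subsupergroups
and Harish-Chandra subpairs.

\item[(B)] Let $(K,\cO_K)$ be a closed Lie subsupergroup with Lie
superalgebra $\fk$. The right $(K,\cO_K)$-invariant functions on
$(G,\cO_G)$ form the structure sheaf of a supermanifold
$(G/K,\cO_{G/K})$ of dimension $\dim\fg-\dim\fk$. For the stabilizer
one has $(G/H,\cO_{G/H})\simeq(M,\cO_M)$.
\end{enumerate}

\begin{center}
{\it 3.2 An application of Lemmas \ref{taylor} and \ref{zero}}
\end{center}

\begin{theorem}\label{algebra}
Suppose that $(M,\cO_M)$ is $(G,\cO_G)$-homogeneous, with $M$ compact
and connected. Let $W$ be the largest $G$-submodule of $\fg_{\bar 1}^*$
contained in $\im\gamma^*$. Then $H^0(\cO_M)\simeq\bigwedge W$ as
superalgebras. In particular, the converse in Theorem \ref{main} holds
whether or not $(M,\cO_M)$ is split.
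\end{theorem}

\begin{proof}
Put $\fk=\fg_{\bar 0}\oplus Y$. This is a $G$-invariant subsuperalgebra,
because $Y$ is a $G$-module and $[Y,Y]\subset\fg_{\bar 0}$. Let
$Z_1,\dots,Z_r$ be a basis of a complement to $Y$ in $\fg_{\bar 1}$. By
(\ref{perp}), $r=\dim W$.

Take $(K,\cO_K)$ as in (A). By (B), $(G/K,\cO_{G/K})$ is a one-point
supermanifold of dimension $0|r$, so its algebra of functions is
isomorphic to $\bigwedge W$. Every $(K,\cO_K)$-invariant function is
$(H,\cO_H)$-invariant. Hence $\bigwedge W$ embeds in $H^0(\cO_M)$, and
it remains to show that $\dim H^0(\cO_M)\le2^r$.

Assign to $f\in H^0(\cO_M)$ the $2^r$ constants
$$
(Z_{i_1}\cdots Z_{i_p}f)_{\red},\qquad
1\le i_1<\dots<i_p\le r,\quad p\ge0,
$$
and suppose that all of them are zero. By the
Poincar\'e--Birkhoff--Witt theorem, the enveloping superalgebra
$\mathfrak U(\fg)$ is spanned by $\fk\,\mathfrak U(\fg)$ and the
monomials $Z_{i_1}\cdots Z_{i_p}$. Together with Lemma \ref{zero}, this
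gives $(uf)_{\red}=0$ for all $u\in\mathfrak U(\fg)$. So $f=0$ by Lemma
\ref{taylor}, and our linear map $H^0(\cO_M)\to\CC^{2^r}$ is injective.
\end{proof}

For a completely reducible $G$-module $\fg_{\bar 1}$, this isomorphism
was obtained in \cite[Proposition 2]{V}. The construction of functions
from $(G/K,\cO_{G/K})$ is taken from that proof. Complete reducibility
is used there for the upper bound on the dimension, which here follows
from Lemmas \ref{taylor} and \ref{zero}.

\end{document}
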